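# Optimal Quantum Holonomies in Finite Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holonomic quantum computation produces gates on a degenerate eigenspace by moving the Hamiltonian around a loop. We study the $\mathbf{CP}^n$ model of Pachos and Zanardi, with $n$ code levels and one excited level, without the adiabatic approximation. For every gate $U\in U(n)$, every number of kicks and every kick duration, we find the least occupation of the excited level compatible with realizing $U$ exactly, and a protocol that attains it. The answer is a ratio of sines, determined by a Young diagram built from the eigenphases of $U$. Two further problems are then solved in closed form. The first is to find the shortest geodesic $N$-gon with holonomy $U$, or equivalently the least total area of $N$ resonant pulses. The second is to find the least excitation under continuous driving in any finite time.

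## I. Introduction

A quantum computer must carry out prescribed unitary transformations with a limited set of controls, and before its excited states decay. Holonomic Quantum Computation (HQC) [1] stores information in a degenerate ground space and processes it with the non-Abelian holonomies [2] of loops of Hamiltonians. In the adiabatic limit the system never leaves the ground space, but that limit takes infinite time. An actual gate uses a finite time, and often a finite number of control settings.

Pachos and Zanardi [3] showed that the $\mathbf{CP}^n$ model realizes all of $U(n)$. They compose elementary loops with one-parameter holonomies, so a generic gate needs at least $n^2$ loops. They also proposed replacing a loop by finitely many "kicks", and estimated the resulting error numerically in an optical example.

Later work went in two directions. One is the search for the shortest loop with given holonomy, Montgomery's isoholonomic problem [4]. Polygonal loops were optimized numerically in Ref. [5]. Explicit loops were constructed for $n$ or more auxiliary levels [6], and in that case Sönnerborn's isoholonomic inequality is tight [7]. The smooth problem for three levels was solved in Ref. [8], and Ref. [9] gives bounds in terms of spanning surfaces.

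The other direction is exact synthesis in finitely many steps. It includes Householder reflections [10], multi-pulse loops [11], their recent qudit version [12], and $\pi$ pulses placed along geodesics [13,14]. These are constructions, without matching lower bounds on length or excitation. Losses through a decaying level have been optimized for state transfer [15].

Here we determine the optimum of the finite-step problem in the $\mathbf{CP}^n$ model, for every dimension, gate, number of steps and step duration (Theorem 1). From it we obtain the shortest polygon with a given number of sides (Theorem 2) and the optimum for continuous driving at finite gap and time (Theorem 3). To our knowledge these three optimal values are new.

Several ingredients are borrowed. The criterion for a protocol to exist is of a known type: for reflections it goes back to Djoković and Malzan [16], and in general it is a rank-one case of the multiplicative Horn problem [17]. Our stationarity equations resemble those of Moser and Veselov [18]. The encoding of interlacing sequences by diagrams is Kerov's [19]. The fact that closing a symmetric trajectory makes a propagator scalar has a continuous counterpart in Ref. [8].

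Section II formulates the problem, states the main result and reduces it to symmetric protocols. Section III completes the proof and constructs the optimal kicks. Section IV treats polygons, continuous driving and examples. Standard facts about rank-one perturbations are proved in the Appendix.

## II. General Theory

### A. Quantum Evolutions

Let $\mathcal H=\mathbb C^{n+1}$ and $e=|n+1\rangle$. The code is $\mathcal C=e^\perp$. For a unit vector $m$ write $P(m)=|m\rangle\langle m|$, and put $E=P(e)$. The $\mathbf{CP}^n$ model is the family
$$H(m)=\varepsilon P(m),\qquad \varepsilon>0,$$
with base point $m=e$. Distances are $d(u,v)=\arccos|\langle u|v\rangle|$.

In the kick method the Hamiltonian is held at $m_1,\dots,m_N$ in turn, each for a time $T/N$. Put
$$\tau=\frac{\varepsilon T}{2\pi},\qquad \beta=\frac{\tau}{N},\qquad q=e^{-2\pi i\beta},$$
and assume $0<\beta<1$. (Only $\beta$ modulo 1 affects the evolution.) One step, and the evolution after $k$ steps, are
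$$K(m)=1+(q-1)P(m),\qquad G_k=K(m_k)\cdots K(m_1),\qquad G_0=1 .$$
The protocol *realizes* $U\in U(n)$ if $G_N$ preserves $\mathcal C$ and restricts to $U$ on it. Then $e$ is an eigenvector of $G_N$.

We measure the departure from adiabaticity by the *excitation*
$$\eta_k=\sum_{a=1}^n|\langle m_k|G_{k-1}|a\rangle|^2=1-|\langle m_k|G_{k-1}e\rangle|^2,\qquad \bar\eta=\frac1N\sum_k\eta_k .$$
Thus $\bar\eta/n$ is the population of the instantaneous excited level, averaged over time and over code inputs. If this level decays at rate $\Gamma$, the average loss to first order in $\Gamma$ is $\Gamma T\bar\eta/n$.

There is a useful change of picture. For $\tilde m_k=G_{k-1}^\dagger m_k$ one has $K(\tilde m_k)=G_{k-1}^\dagger G_k$, and so
$$G_N=K(\tilde m_1)\cdots K(\tilde m_N),\qquad 1-\eta_k=|\langle \tilde m_k|e\rangle|^2. \tag{1}$$
The map $(m_1,\dots,m_N)\mapsto(\tilde m_N,\dots,\tilde m_1)$ is a bijection of the protocols with a given $G_N$. Minimizing $\bar\eta$ is therefore equivalent to maximizing
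$$\Phi=\sum_k|\langle m_k|e\rangle|^2 .$$

### B. The Diagram of a Gate

A *staircase* with positive steps $(a_j,b_j)$, $j=1,\dots,d$, is the plane region
$$Z=\bigcup_{j=1}^d[0,A_j]\times[0,B_j],\qquad A_j=\sum_{i\le j}a_i,\quad B_j=\sum_{i\ge j}b_i .$$
Set $A_0=B_{d+1}=0$. At the inner and outer corners of $Z$, the difference $a-b$ of the coordinates takes the values $\lambda_j=A_j-B_{j+1}$ and $\mu_j=A_j-B_j$. They satisfy
$$\lambda_0<\mu_1<\lambda_1<\dots<\mu_d<\lambda_d,\qquad \sum_{j=0}^d\lambda_j=\sum_{j=1}^d\mu_j . \tag{2}$$
Conversely, any sequence satisfying (2) comes from the staircase with $a_j=\mu_j-\lambda_{j-1}$ and $b_j=\lambda_j-\mu_j$. For a function $g$ of class $C^2$ on $[\lambda_0,\lambda_d]$, integration over the columns $[A_{j-1},A_j]\times[0,B_j]$ gives
$$\iint_Z g''(a-b)\,da\,db=\sum_{j=0}^d g(\lambda_j)-\sum_{j=1}^d g(\mu_j)-g(0). \tag{3}$$

Write the eigenvalues of $U$ other than 1, with multiplicity, as $e^{-2\pi i x_j}$, where $0<x_1\le\dots\le x_r<1$. Put
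$$s=\sum_j x_j,\qquad h=\sum_j(1-x_j).$$
The *diagram* $Y(U)$ is the staircase with steps $(x_j,1-x_j)$, in this order. Its corner values are
$$\lambda_j=j-h,\qquad \mu_j=j-1+x_j-h, \tag{4}$$
so that $\lambda_0=-h$ and $\lambda_r=s$. Throughout we write $S(t)=\sin(\pi t/N)$ and $\omega^t=e^{-2\pi i t/N}$.

**Theorem 1.** *A protocol of $N$ kicks realizing $U$ exists if and only if*
$$s\le\tau\quad\text{and}\quad h\le N-\tau. \tag{5}$$
*In that case the minimum of $\bar\eta$ over all such protocols is $1-F$, where, with the values (4),*
$$F=\frac{\prod_{j=0}^rS(\tau-\lambda_j)}{S(\tau)\prod_{j=1}^rS(\tau-\mu_j)}=\exp\Big[-\frac{\pi^2}{N^2}\iint_{Y(U)}\frac{da\,db}{S(\tau-a+b)^2}\Big]. \tag{6}$$
*The minimum is attained by the protocol (13), in which every $\eta_k$ equals $1-F$.*

The two expressions in (6) agree by (3), with $g(t)=-\log S(\tau-t)$. If equality holds in either part of (5), both vanish. By (1), $\arccos\sqrt F$ is also the radius of the smallest ball about the base point that contains a protocol realizing $U$.

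The order of the steps in $Y(U)$ matters for the following reason.

**Lemma 1.** *Suppose that $r$ of the steps of a staircase $Z$, taken in some order, are componentwise at least $(x_1,1-x_1),\dots,(x_r,1-x_r)$. Then $Y(U)\subset Z$.*

*Proof.* Let these steps have indices $j_1<\dots<j_r$. Then $A_{j_i}$ is at least a sum of $i$ of the numbers $x_l$, so $A_{j_i}\ge x_1+\dots+x_i$. Likewise $B_{j_i}$ is at least a sum of $r-i+1$ of the numbers $1-x_l$, so $B_{j_i}\ge(1-x_i)+\dots+(1-x_r)$. Hence $Z$ contains the $i$-th rectangle of $Y(U)$. ∎

### C. Regular Protocols

Call a protocol *regular* if $m_k=D^{k-1}m_1$ up to phases, for some unitary $D$ with $De=e$. Call it *degenerate* if every $m_k$ is orthogonal to $e$.

**Lemma 2.** *Let $G$ be a product of $N$ kicks. Among the protocols with $G_N=G$, some maximizer of $\Phi$ is regular or degenerate.*

*Proof.* The constraint $G_N=G$ may be singular, so we replace it by a penalty. For $R>0$, maximize
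$$J_R=\Phi-R\,\|G_N-G\|_{\rm HS}^2$$
over all protocols. Let $\Phi_*$ be the constrained maximum. A maximizer of $J_R$ has $\Phi\ge\Phi_*$ and $R\|G_N-G\|^2_{\rm HS}\le N$. Any limit point as $R\to\infty$ is therefore a constrained maximizer. The regular and degenerate protocols form a closed set, so it suffices to show that every maximizer of $J_R$ belongs to it.

*Stationarity.* Write $P_k=P(m_k)$ and $K_k=K(m_k)$. The derivative of $R\|g-G\|_{\rm HS}^2$ along $g=G_Ne^{itQ}$ at $t=0$ is real-linear in the Hermitian matrix $Q$. It thus equals $\operatorname{tr}(M_0Q)$ for a Hermitian $M_0$ that depends on the protocol only through $G_N$. Put $M_k=G_kM_0G_k^\dagger$.

The variation $m_k\mapsto e^{itX}m_k$, with $X$ Hermitian, corresponds to $Q=G_k^\dagger XG_k-G_{k-1}^\dagger XG_{k-1}$. It changes $\Phi$ at the rate $\operatorname{tr}(X\,i[P_k,E])$. Hence
$$M_k-M_{k-1}=i[P_k,E],\qquad M_k=K_kM_{k-1}K_k^\dagger . \tag{7}$$
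Apply both equations to $m_k$ and project with $1-P_k$:
$$(1-P_k)(M_k-M_{k-1})m_k=-i(1-P_k)Em_k,$$
$$(1-P_k)M_km_k=\bar q\,(1-P_k)M_{k-1}m_k .$$
Put $\kappa=i/(\bar q-1)$, so that $\operatorname{Im}\kappa=-\tfrac12$, and let $L_k=M_k+\kappa E$. The last two equations say that $m_k$ is an eigenvector of both $L_{k-1}$ and $L_k^\dagger$. Since $M_k$ and $M_{k-1}$ have the same expectation in $m_k$,
$$L_{k-1}m_k=z_km_k,\qquad L_k^\dagger m_k=\bar z_km_k,\qquad \operatorname{Im}z_k=-\tfrac12|\langle m_k|e\rangle|^2. \tag{8}$$
Evaluating $\langle m_k|L_k|m_{k+1}\rangle$ in two ways gives
$$(z_k-z_{k+1})\langle m_k|m_{k+1}\rangle=0. \tag{9}$$

*Orthogonal neighbours.* Suppose $m_k\perp m_{k+1}$. Replacing this pair by any orthonormal basis of the same plane changes neither $K_{k+1}K_k$ nor $\Phi$. The result is another maximizer with the same $L_{k-1}$. By (8), every vector of the plane is then an eigenvector of $L_{k-1}$, which therefore acts on the plane as a scalar.

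The plane contains a nonzero vector orthogonal to $e$, so this scalar is real. Taking imaginary parts of expectation values shows that the whole plane is orthogonal to $e$.

Together with (9), this proves that $|\langle m_k|e\rangle|$ is independent of $k$. If it vanishes, the protocol is degenerate. Otherwise no neighbours are orthogonal, and all $z_k$ equal a single non-real number $z$.

*Regularity.* In the latter case write $m_k\propto e+y_k$ with $y_k\in\mathcal C$. By (7), the compression $\Lambda$ of $M_k$ to $\mathcal C$ does not depend on $k$. Projecting the equations (8) for $m_{k+1}$ and $m_k$ onto $\mathcal C$ gives
$$(z-\Lambda)y_{k+1}=(1-E)M_ke=(\bar z-\Lambda)y_k .$$
The operator $(z-\Lambda)^{-1}(\bar z-\Lambda)$ is unitary on $\mathcal C$, because $\Lambda$ is Hermitian. Extended by $De=e$, it is the required $D$. ∎

## III. The $\mathbf{CP}^n$ Optimal Construction

We now prove Theorem 1. The necessity of (5) is Lemma B of the Appendix. It remains to prove the bound and to attain it.

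### A. The Lower Bound

Let $G$ be the total evolution of a protocol realizing $U$. By (1), we must show that $\Phi\le NF$ for all protocols with $G_N=G$. By Lemma 2 we may assume that the protocol is regular or degenerate. The case $\Phi=0$ is immediate, so let $m_k=D^{k-1}m$ with $\langle m|e\rangle\ne0$.

Choose $\theta$ with $Ge=\theta^Ne$, and set
$$V=\theta D,\qquad W=K(m)^\dagger V .$$
Since $K(m_k)=V^{k-1}K(m)V^{1-k}$, the product telescopes:
$$G=V^NW^{-N},\qquad Ve=\theta e,\qquad W^Ne=e. \tag{10}$$

Let $\mathcal K$ be the span of the vectors $V^jm$. It reduces both $V$ and $W$. On $\mathcal K^\perp$ one has $V=W$, and therefore $G=1$. On $\mathcal K$ the eigenvalues $\theta_0,\dots,\theta_d$ of $V$ are simple, and $m$ has a positive weight $w_j$ (squared overlap) in each eigenvector.

The projection $e'$ of $e$ onto $\mathcal K$ is nonzero and satisfies $Ve'=\theta e'$ and $W^Ne'=e'$. We label $\theta_0=\theta$. Then
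$$\frac{\Phi}{N}=|\langle m|e'\rangle|^2\le\frac{|\langle m|e'\rangle|^2}{\|e'\|^2}=w_0. \tag{11}$$

We claim that $W^N=1$ on $\mathcal K$. Let $W\varphi=\nu\varphi$ with $0\ne\varphi\in\mathcal K$. Then $V\varphi=\nu K(m)\varphi$, and taking the inner product with $e'$ gives
$$(\theta-\nu)\langle e'|\varphi\rangle=\nu(q-1)\langle e'|m\rangle\langle m|\varphi\rangle .$$
Here $\langle m|\varphi\rangle\neq0$, since otherwise $\varphi$ would be an eigenvector of $V$ in $\mathcal K$ orthogonal to $m$. Thus $\langle e'|\varphi\rangle\ne0$, and $W^Ne'=e'$ forces $\nu^N=1$. This proves the claim.

It follows that $G=V^N$ on $\mathcal K$. Removing from the spectrum of $G$ the eigenvalue $\theta^N$ that belongs to $e$, we find that the spectrum of $U$ consists of $\theta_1^N,\dots,\theta_d^N$ and copies of 1.

Put $c=\theta\omega^{-\tau}$ and write $\theta_j=c\,\omega^{\mu_j}$ with $\tau-N<\mu_1<\dots<\mu_d<\tau$. By Lemma A, the eigenvalues of $W$ on $\mathcal K$ are $c\,\omega^{\lambda_j}$, with all $\lambda_j\in(\tau-N,\tau)$ and with (2) satisfied. Let $Z$ be the staircase of this sequence. Formula (A1) for $w_0$, combined with (3), gives
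$$w_0=\exp\Big[-\frac{\pi^2}{N^2}\iint_Z\frac{da\,db}{S(\tau-a+b)^2}\Big]. \tag{12}$$

The eigenvalues of $W$ on $\mathcal K$ are $N$-th roots of unity. The steps of $Z$ therefore satisfy
$$\theta_j^N=e^{-2\pi i a_j}=e^{2\pi i b_j}.$$
When $\theta_j^N=e^{-2\pi ix}$ with $0<x<1$, positivity of the steps implies $a_j\ge x$ and $b_j\ge1-x$. Lemma 1 now gives $Y(U)\subset Z$. The integrand in (12) is positive, so $w_0\le F$. With (11), this proves $\Phi\le NF$.

### B. The Optimal Kicks

Assume (5), and take $\lambda_j,\mu_j$ from (4), with $\mu_0=\tau$. Let $\varphi_0=e$, and let $\varphi_1,\dots,\varphi_r$ be orthonormal eigenvectors of $U$ for the phases $x_1,\dots,x_r$. Define
$$V\varphi_j=\omega^{\mu_j+h}\varphi_j\qquad(j=0,\dots,r),$$
and $V=1$ on the orthogonal complement of these vectors. With the weights $w_j$ of (A1), put
$$m=\sum_{j=0}^r\sqrt{w_j}\,\varphi_j,\qquad W=K(m)^\dagger V,\qquad m_k=W^{-k}m . \tag{13}$$

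Condition (5) says precisely that $\tau-N\le\lambda_0$ and $\lambda_r\le\tau$. By Lemma A, $m$ is a unit vector, and on the span of the $\varphi_j$ the eigenvalues of $W$ are $\omega^{\lambda_j+h}=\omega^j$. On the complement $W=1$. Hence $W^N=1$.

Induction on $k$ gives $G_k=W^{-k}V^k$. Thus $G_N=V^N$, which restricts to $U$ on $\mathcal C$. Finally,
$$1-\eta_k=|\langle m_k|G_ke\rangle|^2=|\langle m|V^ke\rangle|^2=w_0=F .$$
This completes the proof of Theorem 1. ∎

By (5), all of $U(n)$ is realizable exactly when $n\le\tau\le N-n$. The smallest universal choice is $N=2n$ with $\beta=\frac12$.

## IV. Application to Loops and Pulses

### A. Geodesic Polygons

We first consider the adiabatic holonomy of a closed polygon in $\mathbf{CP}^n$, based at $e$ and made of $N$ geodesic segments of arbitrary lengths.

**Theorem 2.** *An $N$-gon with holonomy $U$ exists if and only if $N\ge2\max(s,h)$. The least possible perimeter is $L_N(U)=N\ell$, where $\ell\in[0,\pi]$ and*
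$$\cos^2\frac\ell2=\frac{\prod_{j=0}^r\cos\frac{\pi(j-h)}N}{\prod_{j=1}^r\cos\frac{\pi(j-1+x_j-h)}N}. \tag{14}$$
*It is attained by the regular polygon whose side midpoints are given by (13) with $\beta=\frac12$.*

*Proof.* Take $\beta=\frac12$, so that $K(m)=1-2P(m)$. A side of length $l$ has the form $v(t)=v\cos t+u\sin t$, with $0\le t\le l$ and $u\perp v$. Parallel transport of $v(t)^\perp$ along it sends $u$ to $u\cos l-v\sin l$ and fixes the vectors orthogonal to $u$ and $v$. The reflection $K(m)$ at the midpoint $m=v(l/2)$ acts in the same way on $v^\perp$, and it sends $v$ to $-v(l)$.

The midpoints of a polygon therefore form a protocol. The vertices are $G_ke$, and the holonomy is $G_N|_{\mathcal C}$. The $k$-th side has length at least $2d(G_{k-1}e,m_k)$. Conversely, every protocol that preserves $\mathcal C$ gives a closed polygon with exactly these side lengths.

Theorem 1 now gives the existence criterion and a polygon of perimeter $N\ell$, since (14) equals $F$. By (1), it remains to show that
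$$\sum_kd(m_k,e)\ge N\arccos\sqrt F$$
for every protocol realizing $U$.

We use a version of Zenodorus' classical argument: *two neighbouring vectors can be replaced by two at equal distance from $e$, without changing the product of their reflections or increasing the sum of the distances.*

If the two rays coincide there is nothing to prove. Otherwise choose phases so that the vectors are $f(t_1)$ and $f(t_2)$ on a great circle $f(t)=f_0\cos t+f_1\sin t$, with $f_0,f_1$ orthonormal and $t_2-t_1=\delta\in(0,\pi/2]$. The product of the two reflections depends only on $\delta$.

The overlap $p(t)=\langle e|f(t)\rangle$ traces an ellipse. After shifting $t$ and adjusting the phase of $e$,
$$p(t)=\rho_1\cos t+i\rho_2\sin t,\qquad \rho_1\ge|\rho_2|.$$
Put $\zeta=1-\rho_1^2-\rho_2^2\ge0$, $d_i=d(f(t_i),e)$, $p_i=p(t_i)$ and $p_i'=p(t_i+\pi/2)$. Then $\sin^2d_i=\zeta+|p_i'|^2$. By Cauchy–Schwarz, $\sin d_1\sin d_2\ge\zeta+|p_1'p_2'|$, and so
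$$\cos(d_1+d_2)\le|p_1p_2|-|p_1'p_2'|-\zeta\le|p_1p_2+p_1'p_2'|-\zeta=(\rho_1^2-\rho_2^2)\cos\delta-\zeta .$$
The right side equals $2|p(\delta/2)|^2-1$. This is $\cos 2d_0$, where $d_0$ is the common distance of $f(\pm\delta/2)$ from $e$. Hence $2d_0\le d_1+d_2$, which proves the replacement claim.

Among the protocols realizing $U$ that minimize $\sum_kd(m_k,e)$, choose one that minimizes $\sum_kd(m_k,e)^2$. If two neighbouring distances differed, the replacement would lower the first sum, or preserve it and lower the second. So all the distances equal some $d_0$. Section III A then gives $N\cos^2d_0=\Phi\le NF$, as required. ∎

The same number solves a pulse problem. When all $n$ code levels are coupled resonantly to $e$ [10–12], a pulse of area $l$ acts as
$$R(u,l)=\exp\big[l(|u\rangle\langle e|-|e\rangle\langle u|)\big],\qquad u\in\mathcal C,\quad\|u\|=1.$$
Given pulses $R_k=R(u_k,l_k)$, the curves $t\mapsto R_1\cdots R_{k-1}R(u_k,t)e$ are the sides of a geodesic polygon, and every polygon starting at $e$ arises in this way. The generators have no block within $\mathcal C$, so parallel transport along the polygon is $R_1\cdots R_N|_{\mathcal C}$.

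Thus *$L_N(U)$ is the least total area of $N$ resonant pulses realizing $U$.* This minimum is over all such sequences, whether or not the driven state is parallel transported at intermediate times.

Adding a side of length zero shows that $L_N$ does not increase with $N$. From (6),
$$L_N(U)^2\ \downarrow\ 4\pi^2\operatorname{area}Y(U)=4\pi^2\sum_{i\le j}x_i(1-x_j).$$
The terms with $i=j$ form the isoholonomic bound of Ref. [7]. For $r\ge2$, Theorem 2 is therefore strictly stronger than that bound at every $N$.

### B. Continuous Driving

Now let $H(t)=\varepsilon P(m(t))$, with $m$ piecewise continuous on $[0,T]$, and let $G(t)$ be the propagator. Define
$$\bar\eta=1-\frac1T\int_0^T|\langle m(t)|G(t)e\rangle|^2dt .$$

**Theorem 3.** *The gate $U$ can be realized exactly in time $T$ if and only if $s\le\tau$. The minimum of $\bar\eta$ is then $1-F_\infty$, where, with the values (4),*
$$F_\infty=\frac{\prod_{j=0}^r(\tau-\lambda_j)}{\tau\prod_{j=1}^r(\tau-\mu_j)}=\exp\Big[-\iint_{Y(U)}\frac{da\,db}{(\tau-a+b)^2}\Big]. \tag{15}$$
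*If $s<\tau$, the infimum over smooth loops that start and end at $e$ has the same value.*

*Proof. The bound.* Sample a control realizing $U$ at $N$ equally spaced times. The resulting kick evolution converges uniformly to $G(t)$. Its final state $G_Ne$ is therefore at a distance $\delta_N\to0$ from $e$.

We close this gap with extra kicks. On a plane containing $m$, the operator $K(m)^j$ is a Bloch rotation by $2\pi j\beta$ about $m$. A rotation by an angle $\alpha\le\pi$ about a suitable axis connects any two points whose Bloch angle is at most $\alpha$. The Bloch angle here is $2\delta_N$, so $j_N=\lceil\delta_N/\pi\beta\rceil$ equal kicks suffice, and $j_N\beta\to0$.

The extended protocols realize gates $U_N\to U$. Their parameters satisfy $\tau'=(N+j_N)\beta\to\tau$, and their excitations satisfy $\bar\eta'\to\bar\eta$. Choose $r$ eigenphases $x_j'$ of $U_N$ converging to the $x_j$, and let $Y'$ be their diagram. Lemma 1 gives $Y'\subset Y(U_N)$. By Theorem 1 and $\sin y\le y$,
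$$\sum_jx_j'\le\tau',\qquad 1-\bar\eta'\le\exp\Big[-\iint_{Y'}\frac{da\,db}{(\tau'-a+b)^2}\Big].$$
By (3), the last expression is the product in (15) evaluated at $x'$ and $\tau'$. Passing to the limit gives $s\le\tau$ and $1-\bar\eta\le F_\infty$.

*Attainment.* Work on the span of $\varphi_0,\dots,\varphi_r$, with $\mu_0=\tau$, and define
$$\mathsf V\varphi_j=(\mu_j+h)\varphi_j,\qquad w_j=\frac{\prod_{i=0}^r(\mu_j-\lambda_i)}{\tau\prod_{i\ne j}(\mu_j-\mu_i)} .$$
Interlacing gives $w_j\ge0$. Partial fractions give
$$\frac{\prod_{i=0}^r(z-\lambda_i)}{\prod_{j=0}^r(z-\mu_j)}=1+\tau\sum_j\frac{w_j}{z-\mu_j}.$$
Comparing the terms of order $1/z$ and using (2), we get $\sum_jw_j=1$. Put $m=\sum_j\sqrt{w_j}\varphi_j$ and $\mathsf W=\mathsf V-\tau P(m)$. The right side above is $\det(z+h-\mathsf W)/\det(z+h-\mathsf V)$, so $\mathsf W$ has eigenvalues $0,1,\dots,r$. Differentiation shows that the closed loop
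$$m(t)=e^{2\pi it\mathsf W/T}m\qquad\text{has propagator}\qquad G(t)=e^{2\pi it\mathsf W/T}e^{-2\pi it\mathsf V/T}. \tag{16}$$
Hence $G(T)=e^{-2\pi i\mathsf V}$ realizes $U$, and $|\langle m(t)|G(t)e\rangle|^2=w_0=F_\infty$ at all times.

*Loops based at $e$.* If $s<\tau$, all the $w_j$ are positive. Vary (16) by $m(t)\mapsto e^{i\alpha X(t)}m(t)$, with $X$ smooth, Hermitian and compactly supported in $(0,T)$. To first order in $\alpha$,
$$G(T)^\dagger\,\delta G(T)=\alpha\varepsilon\int_0^TG^\dagger[X,P(m(t))]\,G\,dt .$$
A Hermitian matrix orthogonal to all these variations has every $G(t)^\dagger m(t)=e^{2\pi it\mathsf V/T}m$ as an eigenvector. By continuity the eigenvalue is constant. These vectors span the space, so the matrix is scalar.

Finitely many such variations therefore cover a neighbourhood of $G(T)$ in $G(T)\,SU(r+1)$. Now alter the loop on two short end intervals, outside the supports of these variations, so that it starts and ends at $e$. This multiplies the propagator on each side by an element of $SU(r+1)$ close to 1, and a small variation cancels the change exactly. As the intervals shrink, $\bar\eta\to1-F_\infty$. ∎

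For long times, (15) gives $\min\bar\eta=\operatorname{area}Y(U)/\tau^2+O(\tau^{-3})$.

### C. Examples

**Qubit rotations.** Suppose the nontrivial eigenvalues of $U$ are $e^{\pm2\pi ix}$, with $0<x\le\frac12$. Then $s=h=1$, and
$$\cos\frac\ell2=\frac{\cos(\pi/N)}{\cos(\pi(1-x)/N)},\qquad 1-F_\infty=\frac{x(2-x)}{\tau^2-(1-x)^2}.$$
The first formula gives the side of a regular $N$-gon of area $2\pi x$ on the unit sphere, which is an independent check on (14). With two pulses the total area must be $2\pi$. With three it tends to zero as $x\to0$.

**The qutrit Fourier gate.** Its eigenvalues are $1,-1,i$, so $(x_1,x_2)=(\frac12,\frac34)$ and $2\max(s,h)=\frac52$. Exactly three resonant pulses are needed. Ref. [12] found numerically a three-pulse sequence of total area $2\pi$. Equation (14) gives $\cos^2(\ell/2)=(\sqrt3-1)/2$, so the optimum with three pulses is
$$L_3=3\arccos(\sqrt3-2)\approx1.76\,\pi .$$

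**Small phases on many levels.** Take $U=e^{-2\pi ix}\,1_n$ with $x$ small and positive. Then $N=2n$ pulses are needed. Treating one eigenvector at a time with the two-pulse loops of Refs. [11,12] costs a total area $n\pi$. With the same number of pulses, (14) gives $\cos^2(\ell/2)\to n/(n+1)$ as $x\to0$, and hence
$$L_{2n}\to4n\arcsin\frac1{\sqrt{n+1}}\sim4\sqrt n .$$

## V. Conclusions

In the $\mathbf{CP}^n$ model the kick method can be made exact and optimal. The diagram $Y(U)$ determines the answer. Its width and height decide whether a gate is reachable with a given time and number of kicks. A weighted area of it gives the least excitation, the smallest range of the controls and the shortest polygon. The optimal controls are explicit once $U$ has been diagonalized.

We have not classified all optimal protocols. The proofs also use the fact that the excited level is non-degenerate. The corresponding problems with several excited levels, and for the optical model of Ref. [3], are not settled here.

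## Appendix: Rank-One Perturbations

The facts below are standard (see, for example, Ref. [20]). We prove them in the form used above.

**Lemma A.** *Let $\mu_0=\tau$ and $\tau-N<\mu_1<\dots<\mu_d<\tau$. Let $V$ be unitary on $\mathbb C^{d+1}$ with eigenvalues $\theta_j=c\,\omega^{\mu_j}$. Let the unit vector $m$ have weights $w_j$ in the eigenvectors of $V$, and put $W=K(m)^\dagger V$.*

*(i) If all $w_j>0$, the eigenvalues of $W$ are $c\,\omega^{\lambda_i}$, where the $\lambda_i\in(\tau-N,\tau)$ satisfy (2), and*
$$w_j=\frac{\prod_{i=0}^dS(\mu_j-\lambda_i)}{S(\tau)\prod_{0\le i\le d,\ i\ne j}S(\mu_j-\mu_i)}. \tag{A1}$$

*(ii) Conversely, let $\lambda_i\in[\tau-N,\tau]$ satisfy (2). Then the numbers (A1) are non-negative and sum to 1, and with these weights $W$ has eigenvalues $c\,\omega^{\lambda_i}$.*

*Proof.* The determinant formula for a rank-one update gives
$$\frac{\det(z-W)}{\det(z-V)}=1+(1-\bar q)\sum_j\frac{w_j\theta_j}{z-\theta_j}. \tag{A2}$$
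Now take any real $\lambda_i$ with $\sum_i\lambda_i=\sum_{j\ge1}\mu_j$. Compute residues using
$$\omega^a-\omega^b=-2iS(a-b)\,\omega^{(a+b)/2},\qquad 1-\bar q=-2iS(\tau)\,\omega^{-\tau/2}.$$
The result is that $\prod_i(z-c\,\omega^{\lambda_i})/\prod_j(z-\theta_j)$ equals the right side of (A2), with $w_j$ given by (A1).

For (ii), set $z=0$ in this identity. It reads $\bar q=1-(1-\bar q)\sum_jw_j$, so the weights sum to 1. For $j\ge1$, the numerator and denominator of (A1) each have $d-j+1$ negative factors. For $j=0$ they have none. The weights are therefore non-negative, and (A2) identifies the spectrum of $W$.

For (i), put $z=c\,\omega^t$. The right side of (A2) becomes
$$e^{i\pi\beta}\sin\pi\beta\,\Big[\cot\pi\beta+\sum_jw_j\cot\frac{\pi(t-\mu_j)}N\Big].$$
Between consecutive poles the bracket decreases from $+\infty$ to $-\infty$. This gives $d+1$ interlacing roots $\lambda_i$ in $(\tau-N,\tau)$.

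Since $\det V=q\det W$, the difference $\sum_i\lambda_i-\sum_{j\ge1}\mu_j$ is a multiple of $N$. By interlacing it lies in $[\lambda_0,\lambda_d]\subset(\tau-N,\tau)$, so it is zero. Comparing residues in (A2) then gives (A1). ∎

**Lemma B.** *Every protocol realizing $U$ satisfies (5).*

*Proof.* For a unitary $G$ with eigenvalues $e^{-2\pi iy_j}$, $0\le y_j<1$, put $\sigma(G)=\sum_jy_j$. Let $P$ be a rank-one projector. The eigenphases $y_j(t)$ and orthonormal eigenvectors $\psi_j(t)$ of $e^{-2\pi itP}G$ can be chosen analytic in $t$ [21], with $y_j(0)=y_j$. They satisfy
$$\dot y_j=\langle\psi_j|P|\psi_j\rangle\ge0,\qquad\sum_j\dot y_j=1.$$
Reducing non-negative numbers modulo 1 cannot increase them. Hence $\sigma(e^{-2\pi itP}G)\le\sigma(G)+t$ for $t\ge0$.

Applying this to each kick gives $s\le\sigma(G_N)\le N\beta=\tau$. Since $K(m)^\dagger=e^{-2\pi i(1-\beta)P(m)}$, the same argument gives $h\le\sigma(G_N^\dagger)\le N-\tau$. ∎
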